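# Global stability of morphogen gradients in the presence of receptor turnover and glypicans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a morphogen which is carried through a tissue by any linear mechanism obeying the maximum principle and which binds reversibly to immobile receptors. The receptors are synthesised, degraded and moved between compartments of the cell, subject only to Kolmogorov's cycle condition. We prove that if a gradient forms at an exponential rate without receptors, then the nonlinear system has a unique steady state, which attracts all solutions exponentially. No smallness is assumed, and the rate is independent of the source, the binding constants and the number of receptors. In particular the Lander–Nie–Wan model with endocytosis is globally stable for all positive rate constants. For the glypican model of Hufnagel et al., whose local stability had been left open, we prove global exponential stability for every source strength, under an explicit condition and in two further regimes. In these cases the dimension reduction is uniform in time.

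## 1 Introduction

In Wolpert's French Flag Model [Wol] a cell learns its position from the local concentration of a morphogen. This requires that the concentration settles down, within the time available for development, to a profile which does not depend on the history of the tissue. The basic question about any model of morphogen transport is therefore whether all its solutions converge to one steady state, and how fast.

The answer is known for **[LNW].B**, the simplest receptor model of Lander, Nie and Wan [LNW1], in which the total number of receptors is fixed. Convergence was proved on an interval in [KLW1], on the half-line in [Tel] and in bounded domains of any dimension in [Mal1]. Model **[LNW].C** of [LNW1] adds synthesis, endocytosis, exocytosis and degradation of receptors. For this model, and for models with additional binding sites (non-receptors), steady states and their linear stability were studied in [Lou], [LNW2], [LNW3]; see also [KLW2] on receptor-mediated transport. We know of no global convergence theorem for [LNW].C which is valid for all rate constants. The steady state is not a thermodynamic equilibrium, and no change of signs of the unknowns makes the system cooperative.

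For the glypican model **[HKCS]** of Hufnagel et al. [Huf], Małogrosz proved well-posedness, uniqueness of the steady state, and dimension reduction on bounded time intervals [Mal2], [Mal3], [Mal4]. The stability problem is posed in [Mal2, Remark 2], where even local stability is left open.

We solve the convergence problem for a class of models, denoted **[TR]**, with arbitrary linear transport and any finite number of receptor types (Theorem 1). It contains [LNW].B, [LNW].C and their versions with non-receptors. We then extend the method to [HKCS], where two forms of the morphogen compete for one receptor (Theorems 2 and 3). For that model we need conditions on the rate constants, and we do not claim stability for all of them.

The proof starts from the identity
$$LR-L^*R^*=R\,(L-L^*)+L^*(R-R^*),$$
where $L$ is the morphogen, $R$ the receptor, and stars mark the steady state. If we treat $R(L-L^*)$ as an input, the receptor equations become exactly linear and autonomous. Their response kernel is nonnegative and has mass less than one. Hence $L-L^*$ behaves like a substance which is absorbed at the unknown rate $R\ge0$ and is later partly returned with the same sign. This gives an $L_1$ estimate for arbitrarily large perturbations.

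Three ingredients have precedents. Positivity of resolvents of completely monotone kernels is classical ([Fri], [GLS, Chap. 5]). Receptors are eliminated from the linearised problem in [Lou]. Diagonal dominance in $L_1$ is used for the stationary problem in [Mal2], [Mal4].

### 1.1 The [TR] model

Let $S$ be a σ-finite measure space of binding sites, let $Y=L_1(S)$, and let $L(t,x)$ be the concentration of free morphogen at $x\in S$. There are finitely many types of receptors. We omit the index of the type and write $\Sigma$ for the sum over types. For each type, the vectors $R$ and $B$ list the concentrations of free and bound receptors in the compartments of the cell. The first compartment is the cell surface.

**[TR]**
$$L(t)=F(t)-\int_0^tG(t-\tau)\,\Sigma r(\tau)\,d\tau,\tag{1a}$$
$$\partial_tR=AR+p-re_1,\qquad \partial_tB=\tilde AB+re_1,\qquad r=kLR_1-k'B_1.\tag{1b}$$

The terms have the following meaning.

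- $r$ is the net binding flux, and $k,k'$ are the binding constants.
- $p=p(x)$ is the synthesis of receptors.
- The matrices $A,\tilde A$ describe trafficking and degradation.
- $F$ is the concentration which the source and the initial morphogen would produce without receptors.
- The operators $G(t)\in\mathcal L(Y)$ describe the transport.

For example, if $G(t)=e^{t\mathcal A}$, then (1a) is the Duhamel formula for
$$\partial_tL=\mathcal AL+\mu-\Sigma r\tag{2}$$
with a source $\mu$. Model [LNW].C is (2), (1b) with $\mathcal A$ a multiple of the Laplacian, an absorbing end of the tissue, and
$$A=\begin{pmatrix}-k_p&k_q\\k_p&-k_q-k_g\end{pmatrix},\qquad \tilde A=\begin{pmatrix}-k_{in}&k_{out}\\k_{in}&-k_{out}-k_{deg}\end{pmatrix}.\tag{3}$$
We take the source to be distributed or, as in [KLW1], to be a prescribed flux. Model [LNW].B is the case $A=\tilde A=-k_{deg}$, $R+B=p/k_{deg}$.

### 1.2 The [HKCS] model

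Let $I=(-1,1)$ and $\Omega=I\times(0,1)$, and identify $I$ with $I\times\{0\}$. For a disc of thickness $h\in(0,1]$, the nondimensional system of [Mal3] is
$$\begin{aligned}
\partial_tu_1-\partial^2_{x_1}u_1-h^{-2}\partial_{x_2}^2u_1+b_1u_1&=0&&\text{in }\Omega,\\
-h^{-2}\partial_{x_2}u_1&=p_1\delta-c_1u_1+c_2u_2-r_1&&\text{on }I,\\
\partial_tu_2-d\partial_{x_1}^2u_2+b_2u_2&=c_1u_1-c_2u_2-r_2&&\text{on }I,\\
\partial_tu_3+b_3u_3&=p_3-r_1-r_2&&\text{on }I,\\
\partial_tu_4+b_4u_4=r_1,\qquad\partial_tu_5+b_5u_5&=r_2&&\text{on }I,
\end{aligned}\tag{4}$$
where
$$r_1=u_1u_3-c_4u_4,\qquad r_2=c_3u_2u_3-c_5u_5.$$
The remaining boundary conditions are homogeneous Neumann conditions, and $\delta$ is the Dirac Delta at $0$. The unknowns are the free morphogen $u_1$, the morphogen bound to glypicans $u_2$, the free receptor $u_3$ and its two complexes $u_4,u_5$. We assume $d,b_i>0$ and $c_i,p_i\ge0$.

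By the case $h=0$ we mean the one dimensional model, in which the first two lines of (4) are replaced by
$$\partial_tu_1-\partial_{x_1}^2u_1+b_1u_1=p_1\delta-c_1u_1+c_2u_2-r_1 .$$

### 1.3 Overview

Section 2 fixes the notation. Section 3 contains three lemmas on convolution kernels. In Section 4 we prove global stability of [TR] and apply it to transport in the volume and to bulk-surface systems. Section 5 treats stability and dimension reduction for [HKCS].

## 2 Notation

For a function or measure $f$ on $[0,\infty)$ we put
$$|f|_\sigma=\int e^{\sigma t}\,d|f|,\qquad \hat f(s)=\int e^{-st}\,df,\qquad \bar f=\hat f(0).$$
Convolution is denoted by $*$, and its unit by $\mathbf 1$. If $f$ also depends on $x$, then $\|f\|_\sigma$ is its total variation in $(t,x)$ with the weight $e^{\sigma t}$, and $\|f\|_{\sigma,T}$ is the same quantity restricted to $t<T$. We write $\mathcal Y_\sigma$ for the space of functions with $\|f\|_\sigma<\infty$, and $\mathcal Y_{loc}$ for those with $\|f\|_{0,T}<\infty$ for all $T$. The spatial $L_q$ norm is $\|\cdot\|_q$.

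Positive constants $c,C$ may change from line to line. They never depend on the source of the morphogen or on $h$.

## 3 Analytical Tools

### 3.1 Sums of exponentials

For $\sigma\in\mathbb R$ let $\mathcal E_\sigma$ be the cone of finite sums $\sum_ja_je^{-\beta_jt}$ with $a_j\ge0$ and $\beta_j>\sigma$. The first lemma is an elementary case of the classical result mentioned in the introduction.

**Lemma 1.**

1. *If $a\in\mathcal E_\sigma$, then $(\mathbf 1+a)^{-1}=\mathbf 1-\kappa$, where $\kappa\in\mathcal E_\sigma$ and $|\kappa|_\sigma<1$.*
2. *If $a\in\mathcal E_\sigma$ and $|a|_\sigma<1$, then $(\mathbf 1-a)^{-1}-\mathbf 1\in\mathcal E_\sigma$.*

*Proof.* Write $a(t)=y^Te^{-t\mathsf D}y$ with $\mathsf D=\mathrm{diag}(\beta_j)$ and $y_j=\sqrt{a_j}$. The Sherman–Morrison formula gives
$$y^T(s+\mathsf D\pm yy^T)^{-1}y=\frac{\hat a(s)}{1\pm\hat a(s)} .$$
The symmetric matrix $\mathsf D+yy^T-\sigma$ is positive definite. So is $\mathsf D-yy^T-\sigma$ when $y^T(\mathsf D-\sigma)^{-1}y=|a|_\sigma<1$. By the spectral theorem, the functions $y^Te^{-t(\mathsf D\pm yy^T)}y$ belong to $\mathcal E_\sigma$ in the respective cases, and they are the required kernels. Finally $|\kappa|_\sigma=|a|_\sigma/(1+|a|_\sigma)$. ∎

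The formula for $\kappa$ is continuous in the coefficients $a_j$, so measurable dependence on $x$ is preserved.

### 3.2 Trafficking matrices

We call a matrix $A=(a_{ij})$ *$\sigma$-admissible* if its off-diagonal entries are nonnegative, its spectrum lies in $\{\mathrm{Re}\,z<-\sigma\}$, and it satisfies Kolmogorov's cycle condition
$$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}=a_{i_2i_1}a_{i_3i_2}\cdots a_{i_1i_m}\quad\text{for distinct }i_1,\dots,i_m,\ m\ge3.\tag{5}$$
Condition (5) is void for two compartments, as in (3). It also holds for arbitrary rates, reversible or not, whenever the compartments form a tree.

**Lemma 2.** *Let $A$ be $\sigma$-admissible and $P(t)=(e^{tA})_{11}$. Then $P\in\mathcal E_\sigma$. For every vector $y$ there is a measure $\nu$, depending linearly on $y$, such that $(e^{tA}y)_1=P*\nu$ and $|\nu|_\sigma\le C|y|$.*

*Proof.* The entry $(A^n)_{11}$ is a sum of products along closed walks. By (5), each product is unchanged when the walk is reversed. It is therefore unchanged when every off-diagonal $a_{ij}$ is replaced by $\sqrt{a_{ij}a_{ji}}$. Thus $P$ is a diagonal entry of the exponential of a symmetric matrix, hence a nonnegative combination of real exponentials. Since $e^{\sigma t}P(t)\to0$, we get $P\in\mathcal E_\sigma$.

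Let $A^\flat,y^\flat$ be obtained by deleting the first index, and put $Z(t)=(0,e^{tA^\flat}y^\flat)$. The nonnegative matrix $e^{tA^\flat}$ is dominated by the corresponding block of $e^{tA}$, so $|Z|_\sigma\le C|y|$. We have $Z'=AZ-(AZ)_1e_1$ and $Z(0)=y-y_1e_1$. The first component of the Duhamel formula gives the claim with $\nu=y_1\mathbf 1+(AZ)_1$. ∎

### 3.3 Kernels for the thin domain

This subsection is used only in Section 5. Extend functions on $I$ by reflection to the circle $\mathbb T=\mathbb R/4\mathbb Z$. The Neumann heat semigroup is then convolution with the heat kernel $H_t$ of $\mathbb T$.

A kernel on $[0,\infty)\times\mathbb T$ which is even in $x$ acts by convolution in $(t,x)$. It is determined by its *symbol*, that is, its integral against $e^{-st}\cos\xi x$ for $\xi\in\frac\pi2\{0,1,2,\dots\}$. The norm $\|\cdot\|_\sigma$ of a nonnegative kernel equals its symbol at $(s,\xi)=(-\sigma,0)$. Put
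$$\Lambda_h(z)=h^{-1}\sqrt z\tanh(h\sqrt z),\quad\Lambda_0(z)=z,\qquad z_1=s+b_1+\xi^2,\quad z_2=s+b_2+d\xi^2.$$
For $z>0$ the function $\Lambda_h(z)$ increases in $z$, decreases in $h\in[0,1]$, and satisfies
$$z^{-1}\le 1/\Lambda_h(z)\le z^{-1}+z^{-1/2}.\tag{6}$$

For $\lambda\ge0$ let $n_\lambda(t)$ be the value at $(0,0)$ of the heat kernel of $h^{-2}\partial_{x_2}^2$ on $(0,1)$ with the conditions $h^{-2}u'(0)=\lambda u(0)$ and $u'(1)=0$. For $h=0$ let $n_\lambda=e^{-\lambda t}$. Solving the resolvent equation gives $\hat n_\lambda=1/(\lambda+\Lambda_h)$. Hence the nonnegative kernels
$$N_\lambda=n_\lambda(t)e^{-b_1t}H_t,\qquad M_\lambda=e^{-(\lambda+b_2)t}H_{dt}$$
have the symbols $1/(\lambda+\Lambda_h(z_1))$ and $1/(\lambda+z_2)$. For $\sigma<\min\{b_1,b_2\}$ we obtain
$$\|N_\lambda\|_\sigma=\frac1{\lambda+\gamma_1},\quad\|M_\lambda\|_\sigma=\frac1{\lambda+\gamma_2},\qquad\gamma_1=\Lambda_h(b_1-\sigma),\quad\gamma_2=b_2-\sigma.\tag{7}$$
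Define
$$\Phi=c_2M_{c_2},\qquad\mathcal G_\lambda=\sum_{n\ge0}N_{\lambda+c_1}*(c_1\Phi*N_{\lambda+c_1})^{*n}.$$
The series converges by (7). Its symbol is the reciprocal of
$$\lambda+\Lambda_h(z_1)+\frac{c_1z_2}{z_2+c_2}.\tag{8}$$
We write $|||f|||=\int_0^\infty e^{\sigma t}\|f(t)\|_2\,dt$.

**Lemma 3.** *Let $0\le\sigma<\min\{b_1,b_2\}$ and $c_1\le K_0(1+c_2)$. Then, uniformly in $h,c_1,c_2$,*
$$\|\mathcal G_\lambda\|_\sigma\le\frac1{\lambda+\gamma_1},\qquad|||\mathcal G_\lambda|||\le C,\qquad\bar{\mathcal G}_\lambda\ge c>0\ \text{ on }\mathbb T.$$
*Moreover $|||(\mathbf 1-\Phi)*\mathcal G_\lambda|||\to0$ as $c_2\to\infty$, uniformly in $h$ and $c_1$.*

*Proof.* The first bound follows from (8).

**Step 1 - Fourier coefficients.** A Stieltjes function has the form $a+\int_{[0,\infty)}(z+y)^{-1}dm(y)$ with $a\ge0$ and $m\ge0$. The reciprocals of nonzero Stieltjes functions, together with $0$, form the convex cone of complete Bernstein functions [SSV, Theorem 7.3]. This cone is invariant under $z\mapsto z+y$ for $y\ge0$. It contains the nonnegative constants, $z$ and $z/(z+c_2)$. It also contains $\Lambda_h$, because
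$$1/\Lambda_h(z)=z^{-1}+2\sum_{j\ge1}(z+(j\pi/h)^2)^{-1}.$$

Put $d_*=\min\{1,d\}$ and $\omega=\min\{b_1,b_2\}+d_*\xi^2$, and let $g_\xi(t)=\int_{\mathbb T}\mathcal G_\lambda(t,x)\cos\xi x\,dx$. Expression (8) is a complete Bernstein function of $s+\omega$ which tends to infinity. Hence $e^{\omega t}g_\xi(t)=\int e^{-yt}dm(y)$ is nonnegative and nonincreasing. Its Laplace transform at $1/t$ is at least $e^{-1}te^{\omega t}g_\xi(t)$ and at most $1/\Lambda_h(1/t)$. By (6),
$$0\le g_\xi(t)\le e\,(1+t^{-1/2})e^{-\omega t}.\tag{9}$$
Parseval's identity now gives $\|\mathcal G_\lambda(t)\|_2\le C(1+t^{-3/4})e^{-\min\{b_1,b_2\}t}$, which proves the second bound.

**Step 2 - lower bound.** By construction, $\mathcal G_\lambda(t)$ is a superposition of kernels $H_\tau$ with $\tau\ge d_*t$. The weights are nonnegative and have total mass $g_0(t)$. By (8), $\int_0^\infty g_0\ge c$. By (9), there is a fixed $t_1>0$ with $\int_{t_1}^\infty g_0\ge c/2$. Since $H_\tau$ is bounded away from zero for $\tau\ge d_*t_1$, the third bound follows.

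**Step 3 - the limit $c_2\to\infty$.** By (9) and dominated convergence, the modes $\xi>\Xi$ contribute uniformly little to $|||\mathcal G_\lambda|||$ when $\Xi$ is large. Convolution with $\Phi$ does not increase this norm. It therefore suffices to treat one mode.

The function $\tilde g=e^{\sigma t}g_\xi$ is nonincreasing on $(0,\infty)$. Extending it by zero, we get
$$\int|\tilde g(t)-\tilde g(t-\tau)|\,dt=2\int_0^\tau\tilde g\le C\sqrt\tau.$$
Let $\phi_\xi$ be the corresponding mode of $\Phi$. Then $0\le e^{\sigma t}\phi_\xi\le c_2e^{-c_2t}$ and $|\phi_\xi|_\sigma\ge1-(b_2+d\xi^2)/c_2$. Thus
$$|g_\xi-\phi_\xi*g_\xi|_\sigma\le C\big(c_2^{-1/2}+(1+\xi^2)c_2^{-1}\big).\qquad∎$$

## 4 The case of one binding form

### 4.1 Definition of solution

Fix $\sigma>0$. Let $G:(0,\infty)\to\mathcal L(Y)$ be strongly continuous, with $\|G(\cdot)\|$ integrable near $0$. For $\lambda\ge0$ define, by the usual Volterra series,
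$$G_\lambda=\sum_{n\ge1}(-\lambda)^{n-1}G^{*n},\qquad F_\lambda=F-\lambda G_\lambda*F .$$
Then $(\mathbf 1+\lambda G)^{-1}=\mathbf 1-\lambda G_\lambda$. The pair $(G_\lambda,F_\lambda)$ describes the same transport with an additional linear absorption $\lambda$ at the binding sites. We assume the following.

- **(A1)** For every type, $k,k'\ge0$, $0\le p\in L_\infty(S)$, and $A,\tilde A$ are $\sigma$-admissible.
- **(A2)** A gradient forms without receptors: $\Gamma=\int_0^\infty e^{\sigma t}\|G(t)\|\,dt<\infty$, and $F-F^*\in\mathcal Y_\sigma$ for some $F^*\in Y$.
- **(A3)** The maximum principle holds: for every $\lambda\ge0$ and a.e. $t$, the operator $G_\lambda(t)$ preserves positivity and $F_\lambda(t)\ge0$.

Since $G_\lambda=G-\lambda G*G_\lambda$, we have $0\le G_\lambda\le G$, and so $\|G_\lambda(t)\|\le\|G(t)\|$. For every $\lambda\geq0$, equation (1a) is equivalent to
$$L=F_\lambda+G_\lambda*(\lambda L-\Sigma r).\tag{10}$$

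Let $X$ collect the vectors $(R,B)$ of all types, and let $R^\circ=-A^{-1}p$ be the receptor level without morphogen. The initial data $X_0$ are assumed nonnegative and bounded, with $R_0-R^\circ$ and $B_0$ integrable.

**Definition 1.** A *solution* of [TR] is a nonnegative pair $(L,X)$ with $L,r\in\mathcal Y_{loc}$, such that (1a) holds for a.e. $t$ and, for a.e. $x$, the function $X(\cdot,x)$ is a locally absolutely continuous solution of (1b) starting from $X_0(x)$. A *steady state* is a nonnegative pair $(L^*,X^*)$ with $L^*\in Y$, which is an equilibrium of (1b) and satisfies $L^*=F^*-\bar G\,\Sigma r^*$.

### 4.2 The main result

**Theorem 1.** *Assume (A1)–(A3).*

1. *System [TR] has a unique global solution and a unique steady state.*
2. *The function $D(t)=F(t)-L^*-\int_0^tG(\tau)\Sigma r^*\,d\tau$ belongs to $\mathcal Y_\sigma$, and*
$$\|L-L^*\|_\sigma+\Sigma\|r-r^*\|_\sigma+\sup_{t\ge0}e^{\sigma t}\|X(t)-X^*\|_1\le C\big(\|D\|_\sigma+\|X_0-X^*\|_1\big).\tag{11}$$
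*Here $C$ depends only on $\sigma$, $\Gamma$, the constants $A,\tilde A,k,k'$ and the $L_\infty$ norms of $p$ and $X_0$.*
3. *If $R_0=R^\circ$, $B_0=0$ and the functions $F_\lambda$ are nondecreasing in time, then $L\le L^*$.*

The term $D$ is the linear evolution of the initial deviation of the morphogen. We make this explicit in two situations.

**(V) Transport in the volume.** The concentration $W=L$ solves (2), where $\mathcal A$ generates a positive $C_0$-semigroup on $Y$ with growth bound $-\gamma<0$, and $0\le\mu\in Y$. This includes diffusion, drift, nonlocal jumps, and exchange with carrier layers which contain no receptors. For the Laplacian with Dirichlet or Neumann conditions on each boundary component of a smooth bounded domain, possibly with linear degradation, $\mu$ may be any finite nonnegative measure on the closure.

**(S) Receptors on a surface.** Here $\mathcal O\subset\mathbb R^n$ is a smooth bounded domain, $S\subset\partial\mathcal O$, and $L$ is the trace of $W$. The function $W$ solves $\partial_tW=\Delta W-\gamma W+\mu$, with $\gamma>0$ and a finite nonnegative measure $\mu$ on $\overline{\mathcal O}$. Its outflow is $\Sigma r$ on $S$ and zero on the rest of the boundary. The problem is understood through the Duhamel formula.

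**Corollary 1.** *In case (V) or (S), let $0<\sigma<\gamma$, assume (A1), and let $0\le W_0\in L_1$. Then for all $t\ge0$*
$$\|W(t)-W^*\|_1+\|X(t)-X^*\|_1\le Ce^{-\sigma t}\big(\|W_0-W^*\|_1+\|X_0-X^*\|_1\big),$$
*with $C$ independent of $\mu$ and $W_0$. If $W_0=0$, $R_0=R^\circ$ and $B_0=0$, then $L\le L^*$. In particular [LNW].C, with any finite number of additional receptor or non-receptor types of the form (3), is globally exponentially stable for all positive rate constants, in every dimension.*

**Remark 1.** Let $-\beta$ be the largest spectral bound of the matrices $A,\tilde A$. Every $\sigma<\min\{\gamma,\beta\}$ is allowed. This threshold cannot be raised in general: for $k=k'=0$ the system decouples, and its slowest rate is exactly $\min\{\gamma,\beta\}$.

### 4.3 Proof of Theorem 1

**Step 1 - bounds for the receptors.** Fix a type. The vector $(-A^T)^{-1}(1,\dots,1)^T$ is strictly positive. Normalising it, we obtain $\alpha>0$ with $\alpha_1=1$ and $A^T\alpha\le-\varepsilon\alpha$ for some $\varepsilon>0$. Choose $\tilde\alpha$ for $\tilde A$ in the same way, decreasing $\varepsilon$ if necessary.

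Given $0\le L\in\mathcal Y_{loc}$, equations (1b) form, for a.e. $x$, a linear system with locally integrable coefficients and nonnegative off-diagonal entries. The flux $r$ cancels in the equation for $\alpha\cdot R+\tilde\alpha\cdot B$. Hence the evolution operator is positive and contracts the norm $\alpha\cdot|R|+\tilde\alpha\cdot|B|$ at the rate $\varepsilon$. So $X$ is nonnegative and bounded independently of $L$. We fix $\lambda$, also independent of $L$, such that
$$\Sigma kR_1\le\lambda,\qquad\Sigma kR_1^\circ\le\lambda.\tag{12}$$

**Step 2 - well-posedness.** Let $L,L'\ge0$ be two inputs, with responses $X,r$ and $X',r'$. The difference $X-X'$ solves the homogeneous system for $L$, forced by $kR_1'(L-L')(-e_1,e_1)$. Therefore
$$|X-X'|(t)\le C\int_0^t|L-L'|.$$
The function $y=R_1-R_1'$ satisfies $|\partial_ty+kLy|\le C(|X-X'|+|L-L'|)$. Multiplying by $\operatorname{sgn}y$ and integrating bounds $\int_0^tkL|y|$. Consequently, for a.e. $x$,
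$$\int_0^t|r-r'|\le C(1+t)\int_0^t|L-L'|.$$

We have $\lambda L-\Sigma r=(\lambda-\Sigma kR_1)L+\Sigma k'B_1\ge0$. So the right side of (10) defines a map $\mathcal T$ of the positive cone of $L_1(0,T;Y)$ into itself, and for $t\le T$
$$\|\mathcal TL-\mathcal TL'\|_{0,t}\le C(1+T)\int_0^t\|G(\tau)\|\,\|L-L'\|_{0,t-\tau}\,d\tau.$$
For large $N$, the map $\mathcal T$ is a contraction in the equivalent norm $\sup_{t\le T}e^{-Nt}\|\cdot\|_{0,t}$. As $T$ is arbitrary, the solution exists globally and is unique.

**Step 3 - the steady state.** Put $P=(e^{tA})_{11}$ and $Q=(e^{t\tilde A})_{11}$. For a constant input $L^*\ge0$, Step 1 shows that (1b) has a unique equilibrium and that it is nonnegative. It satisfies $R_1^*=R_1^\circ-\bar Pr^*$ and $B_1^*=\bar Qr^*$, whence
$$r^*=\frac{kR_1^\circ L^*}{1+k'\bar Q+k\bar PL^*}.\tag{13}$$
By (12), the function $\psi(L^*)=\lambda L^*-\Sigma r^*$ is nondecreasing, is $\lambda$-Lipschitz and vanishes at $0$.

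Let $F_\lambda^*=F^*-\lambda\bar G_\lambda F^*$. Then $F_\lambda-F_\lambda^*\in\mathcal Y_\sigma$, so $F^*_\lambda\ge0$. The stationary equation is equivalent to
$$L^*=F^*_\lambda+\bar G_\lambda\psi(L^*).$$
The iterates $L^{n+1}=F^*_\lambda+\bar G_\lambda\psi(L^n)$ starting from $L^0=0$ are nondecreasing. Applying $1+\lambda\bar G$ gives
$$L^{n+1}=F^*-\bar G\big(\lambda L^{n+1}-\psi(L^n)\big)\le F^*.$$
Thus they converge in $Y$ to a steady state. The difference $y$ of two steady states satisfies $(1-\lambda\bar G_\lambda)|y|\le0$. Applying the positive operator $1+\lambda\bar G$ yields $y=0$.

**Step 4 - elimination of the receptors.** Put
$$v=L-L^*,\qquad\rho=r-r^*,\qquad w=kR_1v,\qquad\ell=kL^*.$$
Then
$$\rho=w+\ell(R_1-R_1^*)-k'(B_1-B_1^*).$$
Fix $x$. By the Duhamel formula and Lemma 2,
$$R_1-R_1^*=P*(\nu-\rho),\qquad B_1-B_1^*=Q*(\tilde\nu+\rho),$$
where $|\nu|_\sigma+|\tilde\nu|_\sigma\le C|X_0-X^*|$. With $a=\ell P+k'Q\in\mathcal E_\sigma$ this becomes
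$$(\mathbf 1+a)*\rho=w+a*\nu-k'Q*(\nu+\tilde\nu).$$
Lemma 1 provides $\kappa=\kappa(t,x)\ge0$ with $|\kappa|_\sigma<1$ such that
$$\rho=w-\kappa*w+g,\qquad g=\kappa*\nu-k'(\mathbf 1-\kappa)*Q*(\nu+\tilde\nu).\tag{14}$$
In particular $|g|_\sigma\le C|X_0-X^*|$ with $C$ independent of $\ell$. Thus $L^*$ need not be bounded.

**Step 5 - convergence.** Since $D=F-F^*+\int_t^\infty G(\tau)\Sigma r^*\,d\tau$ and $\sigma>0$, we have $D\in\mathcal Y_\sigma$. The equation $v=D-G*\Sigma\rho$ is equivalent to
$$v=D_\lambda+G_\lambda*z,\qquad z=\lambda v-\Sigma\rho,\qquad D_\lambda=D-\lambda G_\lambda*D.$$
By (14),
$$z=(\lambda-\Sigma kR_1)v+\Sigma\,\kappa*(kR_1v)-\Sigma g.\tag{15}$$
Write $J_Tf(x)=\int_0^Te^{\sigma t}|f(t,x)|\,dt$. By (12) and $|\kappa|_\sigma<1$, the unknown coefficients $kR_1$ drop out when we integrate the absolute value of (15):
$$J_Tz\le\lambda J_Tv+\Sigma J_\infty g.\tag{16}$$

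Let $z_T$ equal $|z|$ for $t<T$ and $0$ afterwards, and put $V=G_\lambda*z_T$. Then $0\le V\in\mathcal Y_\sigma$ and $V=G*(z_T-\lambda V)$. Moreover $|v|\le|D_\lambda|+V$ for $t<T$. The operator $\hat G(-\sigma)$ is positive, so (16) gives
$$J_\infty V=\hat G(-\sigma)\big(J_Tz-\lambda J_\infty V\big)\le\hat G(-\sigma)\big(\lambda J_\infty D_\lambda+\Sigma J_\infty g\big).$$
Integrating over $S$ and letting $T\to\infty$, we obtain
$$\|v\|_\sigma\le(1+\lambda\Gamma)^2\|D\|_\sigma+\Gamma\,\Sigma\|g\|_\sigma .$$
Now (14) gives $\|\rho\|_\sigma\le2\lambda\|v\|_\sigma+\|g\|_\sigma$. The Duhamel formulas for $R-R^*$ and $B-B^*$, with $\|e^{tA}\|+\|e^{t\tilde A}\|\le Ce^{-\sigma t}$, complete the proof of (11).

**Step 6 - approach from below.** Under the assumptions of part 3 we have $R_1=R_1^\circ-P*r$ and $B_1=Q*r$. Hence $(\mathbf 1+a)*r=w+\ell R_1^\circ$. By (13), $r^*=\ell R_1^\circ(1-\bar\kappa)$. Comparison with (14) gives
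$$g=\ell R_1^\circ\int_t^\infty\kappa\ge0.$$
Subtracting the stationary equation from (10) gives
$$D_\lambda=F_\lambda-F_\lambda^*-\int_t^\infty G_\lambda(\tau)\psi(L^*)\,d\tau\le0.$$
Since $\kappa\ge0$, it follows from (15) that
$$v_+\le G_\lambda*\big[(\lambda-\Sigma kR_1)v_++\Sigma\,\kappa*(kR_1v_+)\big].$$
The estimate of Step 5, applied to $v_+$ with zero data, yields $v_+=0$. ∎

### 4.4 Proof of Corollary 1

In case (V),
$$G_\lambda(t)=e^{t(\mathcal A-\lambda)},\qquad F_\lambda(t)=e^{t(\mathcal A-\lambda)}W_0+\int_0^te^{\tau(\mathcal A-\lambda)}\mu\,d\tau,\qquad D(t)=e^{t\mathcal A}(W_0-W^*).$$
Assumptions (A2) and (A3) follow at once.

In case (S), $G(t)$ is the integral operator on $S$ whose kernel is $e^{-\gamma t}$ times the Neumann heat kernel. That heat kernel is bounded by $C(1+t^{-n/2})e^{-c|x-y|^2/t}$ [Dav, Theorem 3.2.9]. Its integral over $x\in\partial\mathcal O$ is therefore at most $C(1+t^{-1/2})$, uniformly in $y\in\overline{\mathcal O}$. This proves (A2). The functions $G_\lambda*f$ and $F_\lambda$ are traces of solutions of the problem with Robin coefficient $\lambda$ on $S$. They are nonnegative for nonnegative data, by the weak maximum principle and approximation of measures. This proves (A3). Here $D$ is the trace of $e^{t(\Delta-\gamma)}(W_0-W^*)$.

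In both cases $\|D\|_\sigma\le C\|W_0-W^*\|_1$, and the Duhamel formula gives
$$e^{\sigma t}\|W(t)-W^*\|_1\le C\big(\|W_0-W^*\|_1+\Sigma\|r-r^*\|_\sigma\big).$$
If $W_0=0$, then $F_\lambda$ is the integral over $(0,t)$ of a nonnegative function. Theorem 1 now gives all the claims. ∎

## 5 The case of two binding forms and dimension reduction

### 5.1 The main results

We take nonnegative initial data $\mathbf u_0\in W_2^{1+2\vartheta}(\Omega)\times W^1_2(I)\times C(\bar I)^3$ with some $0<\vartheta<1/16$. For $h=0$, the datum $u_{01}$ is replaced by its average in $x_2$, and $u_1$ is regarded as a function on $\Omega$ independent of $x_2$. Put
$$\|\mathbf u\|=\|u_1\|_{L_1(\Omega)}+\sum_{i=2}^5\|u_i\|_{L_1(I)}.$$
We use the following known facts.

- For $h\in[0,1]$, system (4) has a unique global nonnegative solution $\mathbf u^h$, which for $h>0$ is the M-mild solution of [Mal3]. It satisfies the Duhamel formulas. The function $u_2$ and the trace of $u_1$ are continuous in time with values in $L_2(I)$ ([Mal2, Theorem 2], [Mal3, Theorem 2]).
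- There is a unique nonnegative weak steady state $\mathbf u^{h,*}$ ([Mal2, Theorem 1], [Mal4, Theorem 1]).
- For $0<t_0<T<\infty$ we have, by [Mal3, Theorem 3 and Lemma 17],
$$\lim_{h\to0^+}\sup_{t_0\le t\le T}\|\mathbf u^h(t)-\mathbf u^0(t)\|=0.\tag{17}$$

Define $\underline b=\min_ib_i$, $R_*=p_3/\min\{b_3,b_4,b_5\}$ and
$$\eta=\begin{cases}2c_4/(b_4+c_4)&\text{if }b_4=b_5\text{ and }c_4=c_5,\\4\max\{c_4/b_4,\,c_5/b_5\}&\text{otherwise.}\end{cases}$$

**Theorem 2.** *In each of the three cases below, the estimate*
$$\|\mathbf u^h(t)-\mathbf u^{h,*}\|\le Ce^{-\sigma t}\|\mathbf u^h(0)-\mathbf u^{h,*}\|,\qquad t\ge0,\tag{18}$$
*holds for all initial data, all $p_1\ge0$ and all $h\in[0,h_0]$.*

1. *(Explicit criterion.) The number $\sigma>0$ is sufficiently small, $h_0\in[0,1]$, and*
$$\Lambda_{h_0}(b_1)>\eta R_*+(\eta c_3R_*-b_2)_+\,\frac{c_1+(1+\eta)R_*}{b_2+c_2}.\tag{19}$$
2. *(Weak binding of $u_2$ to receptors.) The number $\sigma\in(0,\underline b)$ is arbitrary, $h_0=1$, and $0\le c_3\le c_3^*$.*
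3. *(Fast exchange with glypicans.) The numbers $\sigma\in(0,\underline b)$ and $K_0>0$ are arbitrary, $h_0=1$, $c_1\le K_0c_2$ and $c_2\ge c_2^*$.*

*The rate in case 1 and the thresholds $c_3^*>0$ and $c_2^*<\infty$ do not depend on $p_1$, $h$ or $\mathbf u_0$. The constant $C$ does not depend on $p_1$ or $h$, and it depends on $\mathbf u_0$ only through $\|u_{03}+u_{04}+u_{05}\|_\infty$.*

**Theorem 3.** *In each case of Theorem 2 with $h_0>0$, and for every $t_0>0$,*
$$\lim_{h\to0^+}\ \sup_{t\ge t_0}\|\mathbf u^h(t)-\mathbf u^0(t)\|=0.$$

**Remark 2.** With the other constants fixed, (19) holds if $b_1$ is large, if $p_3$ is small, or if $c_4$ and $c_5$ are small. It also covers the values used for the computations in [Mal2] and [Mal4]:
$$\mathbf b=(100,10,10,10,10),\qquad\mathbf c=(10,10,1,10,10),\qquad p_3=100.$$
Here $\eta=1$ and $R_*=10$, so (19) reads $\Lambda_{h_0}(100)>10$. This is true for $h_0=0.99$, whatever $d$ and $p_1$ are.

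### 5.2 Auxiliary equations and estimates

We drop the index $h$ and let $\sigma<\underline b$ be any real number. Put
$$v_i=u_i-u_i^*,\qquad\rho_i=r_i-r_i^*,\qquad E=\|\mathbf u(0)-\mathbf u^*\|.$$
Below, $u_1^*$ and $v_1$ denote traces on $I$, and $U$ denotes the difference $u_1-u_1^*$ in $\Omega$.

For $h>0$, the Neumann heat kernel of $h^{-2}\partial_{x_2}^2$ between $0$ and $y\in(0,1)$ equals $n_0*q_y$, where
$$\hat q_y(z)=\frac{\cosh(h\sqrt z(1-y))}{\cosh(h\sqrt z)}.$$
The function $q_y$ is a probability density: it is the outflow, through an absorbing end at $0$, of a unit mass placed at $y$. Hence the trace of the free evolution of $U(0)$ is $N_0*\nu_1$, with
$$\nu_1(t)=e^{-b_1t}\int_0^1q_y(t)\,H_t*U(0,\cdot,y)\,dy.$$
For $h=0$, let $\nu_1$ be the mass $v_1(0)$ placed at $t=0$. For every $h$, let $\nu_2$ be the mass $v_2(0)$ placed at $t=0$. Then $\|\nu_i\|_\sigma\le E$.

The Duhamel formulas for the difference read
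$$v_1=N_0*(\nu_1-c_1v_1+c_2v_2-\rho_1),\qquad v_2=M_0*(\nu_2+c_1v_1-c_2v_2-\rho_2).$$
As in (10), for every $\lambda\ge0$ they give
$$v_1=N_{\lambda+c_1}*(\nu_1+\lambda v_1+c_2v_2-\rho_1),\tag{20a}$$
$$v_2=M_{\lambda+c_2}*(\nu_2+\lambda v_2+c_1v_1-\rho_2).\tag{20b}$$
The stationary counterparts are
$$u_1^*=\bar N_{\lambda+c_1}*(p_1\delta+\lambda u_1^*+c_2u_2^*-r_1^*),\qquad u_2^*=\bar M_{\lambda+c_2}*(\lambda u_2^*+c_1u_1^*-r_2^*).\tag{21}$$
Note that $r_i^*=b_{i+3}u^*_{i+3}\ge0$ and $u_3^*\le p_3/b_3$. Integration of the stationary equations gives
$$b_1\int_\Omega u_1^*+\int_I(b_2u_2^*+r_1^*+r_2^*)=p_1.\tag{22}$$

**Lemma 4.** *Uniformly in $h$, $p_1$, bounded $c_3$, and $c_1,c_2$ with $c_1\le K_0(1+c_2)$, we have*
$$u_1^*\ge cp_1,\qquad\|u_1^*\|_2+\|u_2^*\|_2\le Cp_1,$$
$$\|u_2^*-(c_1/c_2)u_1^*\|_2\le o(1)\,p_1\quad\text{as }c_2\to\infty.$$

*Proof.* Take a fixed $\lambda\ge(1+c_3)p_3/b_3$, so that $\lambda u_i^*\ge r_i^*$. Iterating (21) bounds $u_1^*$ from below by $p_1\bar{\mathcal G}_\lambda*\delta$, where $\mathcal G_\lambda$ is built with $b_2+\lambda$ in place of $b_2$. Lemma 3 gives the first claim.

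With $\lambda=0$, equations (21) yield
$$u_1^*=\bar{\mathcal G}_0*(p_1\delta-r_1^*-\bar\Phi*r_2^*),\qquad0\le u_2^*\le c_1\bar M_{c_2}*u_1^*.\tag{23}$$
Together with Lemma 3 and (22), this gives the second claim and also $\|u_1^*-\bar\Phi*u_1^*\|_2\le o(1)p_1$. Finally,
$$u_2^*-\frac{c_1}{c_2}u_1^*=\frac{c_1}{c_2}(\bar\Phi*u_1^*-u_1^*)-\frac1{c_2}\bar\Phi*r_2^*,$$
and $0\le r_2^*\le\lambda u_2^*$. ∎

We now eliminate the receptors. For $i=1,2$ define
$$w_1=u_3v_1,\quad w_2=c_3u_3v_2,\qquad\ell_1=u_1^*,\quad\ell_2=c_3u_2^*,$$
$$f_i=c_{i+3}e^{-(b_{i+3}+c_{i+3})t},\qquad\theta_i=|f_i|_\sigma<1,\qquad\chi_i=\mathbf 1-f_i.$$
For fixed $x$ let $\Psi$ be given by
$$\hat\Psi=(s+b_3+\ell_1\hat\chi_1+\ell_2\hat\chi_2)^{-1}.$$
Expansion in powers of $(\ell_1\hat f_1+\ell_2\hat f_2)/(s+b_3+\ell_1+\ell_2)$ shows that $\Psi\ge0$ and $|\Psi|_\sigma=\hat\Psi(-\sigma)$. In particular
$$\ell_i|\Psi|_\sigma\le1/(1-\theta_i).\tag{24}$$

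**Lemma 5.** *With $\kappa_{ij}=\delta_{ij}f_i+\ell_i\,\chi_i*\chi_j*\Psi$ we have*
$$\rho_i=w_i-\kappa_{i1}*w_1-\kappa_{i2}*w_2+g_i,\qquad\|g_i\|_\sigma\le CE.\tag{25}$$
*For $\{i,j\}=\{1,2\}$ put $\eta_j=2\operatorname{ess\,sup}_x|(\kappa_{ij})_-|_\sigma$. Then*
$$|\kappa_{jj}|_\sigma\le1,\qquad|\kappa_{jj}|_\sigma+|\kappa_{ij}|_\sigma\le1+\eta_j,\tag{26}$$
$$\eta_j\le2(\theta_1+\theta_2)\operatorname{ess\,sup}_x\ell_i|\Psi|_\sigma\le4\max\Big\{\frac{c_4}{b_4-\sigma},\frac{c_5}{b_5-\sigma}\Big\}.\tag{27}$$
*If $f_1=f_2$, then also $\eta_j\le2\theta_1$.*

*Proof.* We have $\rho_i=w_i+\ell_iv_3-c_{i+3}v_{i+3}$. Solving the equations for $v_4,v_5$, and then for $v_3$, gives
$$\rho_i=\chi_i*(w_i+\ell_iv_3)-v_{i+3}(0)f_i,$$
$$v_3=\Psi*\Big(v_3(0)\mathbf 1+\sum_{j=1}^2\big(v_{j+3}(0)f_j-\chi_j*w_j\big)\Big).$$
With (24), this proves (25).

Let $P$ be the kernel $\Psi$ computed with $\ell_j=0$. Then $P=(e^{tA})_{11}$ for
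$$A=\begin{pmatrix}-b_3-\ell_i&c_{i+3}\\\ell_i&-b_{i+3}-c_{i+3}\end{pmatrix}.$$
This matrix is $\sigma$-admissible, since its column sums are less than $-\sigma$. Comparing Laplace transforms gives
$$\mathbf 1-\kappa_{jj}=\big(\mathbf 1+c_{j+3}e^{-b_{j+3}t}+\ell_jP\big)^{-1}.$$
By Lemmas 1 and 2, $\kappa_{jj}\ge0$ and $|\kappa_{jj}|_\sigma<1$. Next,
$$\hat\kappa_{jj}+\hat\kappa_{ij}=1-(s+b_3)\hat\chi_j\hat\Psi,$$
which is at most $1$ at $s=-\sigma$. Adding twice the negative part of $\kappa_{ij}$ gives (26).

Expanding $\chi_1*\chi_2$ shows that $(\kappa_{ij})_-\le\ell_i(f_1+f_2)*\Psi$. Together with (24), this gives (27).

Suppose that $f_1=f_2$ and $\ell=\ell_1+\ell_2>0$. Then $\kappa_{ij}=(\ell_i/\ell)(\kappa-f_1)$, where $\kappa\ge0$ is the kernel $\kappa_{11}$ computed for the pair $(\ell,0)$. Hence $(\kappa_{ij})_-\le f_1$. If $\ell=0$, then $\kappa_{ij}=0$. ∎

### 5.3 Proof of Theorem 2

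**Step 1 - a sufficient condition.** Suppose that $u_3\le R$ for all times and that
$$\gamma_1>\eta_1R+(\eta_2c_3R-\gamma_2)_+\frac{c_1+(1+\eta_1)R}{\gamma_2+c_2}.\tag{28}$$
Put $y_i=\|v_i\|_{\sigma,T}<\infty$ and $\lambda=(1+c_3)R$. Then
$$\|\lambda v_i-w_i\|_{\sigma,T}=\lambda y_i-\|w_i\|_{\sigma,T}.$$
By (7), (20) and (25), for $\{i,j\}=\{1,2\}$,
$$(\gamma_i+c_i)y_i+\|w_i\|_{\sigma,T}\le CE+c_jy_j+\|\kappa_{ii}*w_i\|_{\sigma,T}+\|\kappa_{ij}*w_j\|_{\sigma,T}.$$
We apply (26), pointwise in $x$, first to the sum of these two inequalities and then to the one with $i=2$:
$$\gamma_1y_1+\gamma_2y_2\le CE+\eta_1Ry_1+\eta_2c_3Ry_2,$$
$$(\gamma_2+c_2)y_2\le CE+\big(c_1+(1+\eta_1)R\big)y_1.$$
By (28), it follows that
$$y_1+y_2\le CE\quad\text{for all }T.\tag{29}$$

Estimate (29) implies (18). Indeed, (25) gives $\|\rho_i\|_\sigma\le CE$. The Neumann semigroup on $\Omega$ does not increase total variation, so
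$$e^{\sigma t}\|U(t)\|_{L_1(\Omega)}\le E+\|c_2v_2-c_1v_1-\rho_1\|_\sigma\le CE.$$
The Duhamel formulas for $v_2,\dots,v_5$ are estimated in the same way, since $\sigma<\underline b$.

**Step 2 - reduction to $R$ close to $R_*$.** Adding the three ODEs in (4) gives
$$u_3+u_4+u_5\le R_*+e^{-\underline bt}\|u_{03}+u_{04}+u_{05}\|_\infty.\tag{30}$$
As $\sigma\to-\infty$ we have $\gamma_i\to\infty$ and $\eta_j\to0$, uniformly in $h$ and $p_1$. So Step 1, with the global bound from (30), gives $\|\mathbf u(t)-\mathbf u^*\|\le Ce^{Ct}E$ for all parameter values.

Given $R>R_*$, we may therefore restart the solution at a time after which (30) guarantees $u_3\le R$. This changes only the constant in (18). From now on we assume $u_3\le R$.

**Step 3 - cases 1 and 2.** In case 1 we have $\gamma_1\ge\Lambda_{h_0}(b_1-\sigma)$. The bounds for $\eta_j$ in Lemma 5 tend to $\eta$ as $\sigma\to0$. Thus (19) implies (28), with a uniform margin, for small $\sigma>0$ and $R$ close to $R_*$.

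In case 2 take $R=R_*+1$ and $c_3\le1$. Here $c_1,c_2$ are fixed, so (23) and Lemma 4 give $\|u_2^*\|_\infty\le Cp_1$ and $u_1^*\ge cp_1$. Hence $\ell_2\le Cc_3\ell_1$. By (24) and (27), $\eta_1\le Cc_3$ and $\eta_2\le C$. So (28) holds with a uniform margin for small $c_3$.

**Step 4 - case 3: reduction to one equation.** Put
$$R=R_*+1,\qquad K=c_1/c_2,\qquad\lambda=(1+c_3K_0)R,\qquad Z=E+y_1+y_2.$$
In Steps 4 and 5 the constants are independent of $c_1$ and $c_2$. The symbol $o(1)$ refers to $c_2\to\infty$ and is uniform in $K,h,p_1,T$ and the data. By Lemma 5, $\|\rho_i\|_{\sigma,T}\le CZ$.

We use (20b) with $0$ in place of $\lambda$, and insert it into (20a):
$$v_2-Kv_1=-K(\mathbf 1-\Phi)*v_1+c_2^{-1}\Phi*(\nu_2-\rho_2),$$
$$v_1=\mathcal G_\lambda*\big(\nu_1+\Phi*\nu_2+\lambda v_1-\rho_1-\rho_2+(\mathbf 1-\Phi)*\rho_2\big).$$
Lemma 3 and Young's inequality give
$$\int_0^Te^{\sigma t}\|v_1\|_2\,dt\le CZ,\qquad\|v_2-Kv_1\|_{\sigma,T}\le o(1)Z,\tag{31}$$
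$$(\lambda+\gamma_1)y_1\le2E+\|\lambda v_1-\rho_1-\rho_2\|_{\sigma,T}+o(1)Z.\tag{32}$$

**Step 5 - case 3: the total flux.** Summing (25), we obtain
$$\rho_1+\rho_2=\Theta*(\chi_1*w_1+\chi_2*w_2)+g_1+g_2,\qquad\Theta=\mathbf 1-(\ell_1\chi_1+\ell_2\chi_2)*\Psi .$$
Here $\hat\Theta=(s+b_3)\hat\Psi$, and $|\Theta|_\sigma\le C$ by (24).

Let $m=c_3K$, and let $\Psi',\Theta'$ be the kernels computed with $m\ell_1$ in place of $\ell_2$. Then
$$\Theta-\Theta'=(m\ell_1-\ell_2)\,\Theta*\chi_2*\Psi'.$$
For $p_1=0$ this vanishes. For $p_1>0$, estimate (24) and Lemma 4 give
$$|\Theta-\Theta'|_\sigma\le C|u_2^*-Ku_1^*|/p_1,$$
which is $o(1)$ in $L_2(I)$. Also $w_2-mw_1=c_3u_3(v_2-Kv_1)$.

Put $\chi=(\chi_1+m\chi_2)/(1+m)$ and $w=(1+m)u_3v_1$. By (31) and the Cauchy–Schwarz inequality in $x$,
$$\|\rho_1+\rho_2-\Theta'*\chi*w\|_{\sigma,T}\le CE+o(1)Z.\tag{33}$$
Part 2 of Lemma 1 gives $\chi^{-1}=\mathbf 1+a_0$ with $a_0\in\mathcal E_\sigma$. Comparing Laplace transforms and then using part 1, we get
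$$\Theta'*\chi=\big(\mathbf 1+a_0+(1+m)\ell_1e^{-b_3t}\big)^{-1}=\mathbf 1-\kappa,\qquad|\kappa|_\sigma<1.$$
Since $0\le(1+m)u_3\le\lambda$, we have, as in (16),
$$\|\lambda v_1-w+\kappa*w\|_{\sigma,T}\le\lambda y_1.$$

Now (32) and (33) yield $\gamma_1y_1\le CE+o(1)Z$, while (31) yields $y_2\le K_0y_1+o(1)Z$. As $\gamma_1\ge\Lambda_1(b_1-\sigma)>0$, we conclude that $Z\le CE$ for all sufficiently large $c_2$. This is (29), and (18) follows as in Step 1. ∎

### 5.4 Proof of Theorem 3

By (22) and $u_3^*+u_4^*+u_5^*\le R_*$, the norms $\|\mathbf u^{h,*}\|$ are bounded uniformly in $h$. Hence Theorem 2 gives
$$\|\mathbf u^h(t)-\mathbf u^h(T)\|\le C(1+p_1+\|\mathbf u_0\|)e^{-\sigma T}\qquad\text{for }t\ge T,\ h\in[0,h_0].$$
Therefore, for $T>t_0$,
$$\sup_{t\ge t_0}\|\mathbf u^h(t)-\mathbf u^0(t)\|\le\sup_{t_0\le t\le T}\|\mathbf u^h(t)-\mathbf u^0(t)\|+C(1+p_1+\|\mathbf u_0\|)e^{-\sigma T}.$$
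We let $h\to0^+$, using (17), and then let $T\to\infty$. ∎
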